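\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{introthm}{Theorem}
\newtheorem{introcor}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\fR}{\mathsf{R}}
\newcommand{\fN}{\mathsf{N}}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\rank}{rank}
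\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[Smooth rigidity and large symmetry]
{Smooth rigidity of aspherical Riemannian manifolds with large symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A compact aspherical manifold, or orbifold, of \emph{large symmetry} is
determined up to diffeomorphism by its fundamental group. This answers a
question of Baues and Kamishima. More generally, smooth rigidity holds for
all towers of orbibundles which arise from Lie group actions on universal
covers and end over a base of dimension at most three. Three cannot be
replaced by four. We also prove that every infrasolv tower shortens to a
single infrasolv bundle after a change of metric, and we determine the
fundamental groups of the manifolds of large symmetry.
\end{abstract}

\maketitle

\section{Introduction}

Consider a contractible Riemannian manifold $X$ together with a discrete
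cocompact group $\Gamma$ of isometries. Then
$$ X \big/ \, \Gamma $$
is a compact aspherical Riemannian orbifold with fundamental group $\Gamma$.
Write $\fR$ for the solvable radical of $\Isom(X)^0$. Baues and Kamishima
\cite{BK} proved that the \emph{radical quotient} $X/\fR$ is a contractible
manifold on which $\Gamma$ again acts through a discrete cocompact group, and
that the resulting orbibundle has infrasolv fibers. Iteration produces the
\emph{infrasolv tower}
\begin{equation}\label{eq:tower}
X/\Gamma \lra X_1/\Gamma_1 \lra \cdots \lra X_\ell/\Gamma_\ell \; ,
\end{equation}
which ends as soon as the radical of $\Isom(X_\ell)^0$ is trivial. The metric
has \emph{large symmetry} if $X_\ell$ is a point or is homogeneous. They
showed that exotic tori carry no such metric, and they asked:

\smallskip\noindent
\emph{Are two compact aspherical manifolds of large symmetry diffeomorphic
whenever their fundamental groups are isomorphic?}

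\smallskip
The aim of this paper is to classify the towers over a given base. The answer
to the question turns out to be affirmative, and it remains so under a much
weaker assumption on the symmetry.

\subsection{Homogeneous towers and smooth rigidity}
We shall allow semisimple groups at every floor of a tower, and the metric may
be chosen afresh on each floor.

\begin{definition}\label{def:tower}
Choose a $\Gamma$-invariant metric on $X$ and a closed subgroup $L$ with
$\Gamma \leq L \leq \Isom(X)$. The quotient map
$$ X \lra X/L^0 $$
is called a \emph{homogeneous step}. A \emph{homogeneous tower} $X \to B$ is a
composition of finitely many such steps, possibly none, and $B$ is its
\emph{base}. The least dimension of a base is the \emph{defect} of $X/\Gamma$.
\end{definition}

Steps can be iterated, since $X/L^0$ is a contractible manifold on which
$\Gamma$ acts through a properly discontinuous cocompact group
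(Proposition~\ref{prop:step}). The choice $L=\Isom(X)$ gives the orbibundle of
Farb and Weinberger \cite{FW}. The tower \eqref{eq:tower} is homogeneous too,
so that large symmetry implies defect zero. Note that the defect depends only
on the smooth orbifold.

\medskip
\paragraph{\em Rigidity over the base}
Our first result says that a tower is determined by its base and by the
fundamental group, whatever the intermediate floors are.

\begin{introthm}[cf.\ Theorem \ref{thm:relative}]\label{A}
Let $X \to B$ and $X' \to B'$ be homogeneous towers for $X/\Gamma$ and
$X'/\Gamma'$, and let $\varphi: \Gamma \to \Gamma'$ be an isomorphism. Then
every $\varphi$-equivariant diffeomorphism $B \to B'$ lifts to a
$\varphi$-equivariant diffeomorphism $X \to X'$.
\end{introthm}

\begin{introcor}[cf.\ Corollary \ref{cor:rigid}]\label{cA}
Every isomorphism between the fundamental groups of two compact aspherical
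orbifolds of defect zero is induced by a diffeomorphism. In particular, this
holds for manifolds of large symmetry.
\end{introcor}

\begin{remark}
The case $\Gamma=\ZZ^n$ is \cite[Theorem 6]{BK}. Smooth rigidity is known for
locally symmetric spaces \cite{Mo2} and for infrasolv spaces
\cite{FJ,Wi,Ba}. Seifert fiberings with nilpotent fiber are rigid once the
normal subgroup belonging to the fiber is fixed \cite{CR,KLR,LR}. Baues and
Tuschmann \cite{BT} showed that such a fibering over an infrasolv orbifold is
infrasolv; their work essentially covers virtually polycyclic $\Gamma$. The
preliminary report \cite{BK0} reduces the classification of fiber spaces with
solv-geometry to that of their bases, with compact aspherical homogeneous
manifolds as main application. For Theorem~\ref{A} one has to compare towers
which filter $\Gamma$ in unrelated ways. We do so by an exchange argument of
Jordan--H\"older type (Theorem~\ref{thm:seifert}), after moving all semisimple
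groups to the bottom floor (Theorem~\ref{thm:normal}).
\end{remark}

\subsection{Infrasolv towers of length one}
The next result sharpens the main structure theorem of \cite{BK}: as far as
the smooth orbifold is concerned, one floor is always enough. No assumption of
large symmetry is made here.

\begin{introthm}[cf.\ Corollary \ref{cor:one}]\label{B}
For every infrasolv tower \eqref{eq:tower} there is a $\Gamma$-invariant
metric on $X$ whose radical quotient is the composite map $X \to X_\ell$, with
the given metric on $X_\ell$. The infrasolv tower of the new metric has length
at most one.
\end{introthm}

\paragraph{\em Classification}
In this paper a \emph{symmetric space} is always of non-compact type, and a
point is allowed.

\begin{introthm}[cf.\ Theorem \ref{thm:classification}]\label{C}
For a compact aspherical orbifold the following are equivalent:
\begin{enumerate}
\item It admits a metric of large symmetry.
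\item It has defect zero.
\item It admits a metric whose radical quotient is a symmetric space.
\end{enumerate}
Up to diffeomorphism, these orbifolds correspond bijectively to the
isomorphism classes of groups $\Gamma$ which have no non-trivial finite normal
subgroup and fit into an exact sequence
\begin{equation}\label{eq:ext}
1 \lra \Delta \lra \Gamma \lra Q \lra 1 \; ,
\end{equation}
with $\Delta$ virtually polycyclic and $Q$ a uniform lattice in the isometry
group of a symmetric space. Manifolds correspond to torsion-free groups.
\end{introthm}

\begin{remark}
The published version of \cite{BK} describes large symmetry by towers with
locally homogeneous fibers. For us, as in \cite{FW}, such fibers come from the
orbits of a Lie group acting on the universal cover. Nothing is claimed about
other bundles, such as hyperbolic surface bundles with infinite monodromy.
\end{remark}

\subsection{The optimal bound for the defect}
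Rigidity does not require the base to be locally homogeneous.

\begin{introthm}[cf.\ Theorem \ref{thm:three} and Section \ref{sec:ex}]\label{D}
Every isomorphism between the fundamental groups of two compact aspherical
orbifolds of defect at most three is induced by a diffeomorphism. This fails
for defect four, both for manifolds of dimension four and for orbifolds of
every dimension $n \geq 4$.
\end{introthm}

The four-manifolds in question are those of Davis, Hayden, Huang, Ruberman and
Sunukjian \cite{DHHRS}. For tori we obtain:

\begin{introcor}[cf.\ Corollary \ref{cor:tori}]
An exotic torus has defect at least four. In each dimension $n \geq 5$ there
is an exotic torus of defect at most five.
\end{introcor}

We do not decide whether defect four can destroy rigidity for
\emph{manifolds} of dimension $n \geq 5$.

\medskip
\paragraph{\em Organization of the paper}
Section~\ref{sec:prel} collects facts on lattices and proper actions. Towers
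with abelian fibers are classified in Section~\ref{sec:seifert}, and
Section~\ref{sec:normal} reduces homogeneous towers to these.
Theorem~\ref{A} is proved in Section~\ref{sec:rigid}, and Theorems~\ref{B} and
\ref{C} in Section~\ref{sec:one}. Three-dimensional bases are treated in
Section~\ref{sec:three}. The examples and the application to tori are in
Section~\ref{sec:ex}. Statements of \cite{BK} are numbered as in its arXiv
version of 2018.

\section{Preliminaries}\label{sec:prel}

\subsection{Crystallographic actions}
All manifolds, maps and actions are smooth. If a group $\Gamma$ acts on $Y$,
we write $\Gamma_Y$ for its image in $\Diff(Y)$. We call $Y$ a
\emph{$\Gamma$-space} if $Y$ is a contractible manifold and $\Gamma_Y$ acts
properly discontinuously with compact quotient. The \emph{kernel} of $Y$ is
the kernel of $\Gamma \to \Gamma_Y$. It may be infinite; if it is trivial, $Y$
is \emph{faithful}. An \emph{isomorphism} of $\Gamma$-spaces is an equivariant
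diffeomorphism.

\begin{proposition}[{\cite[Theorems 2 and 3.2]{BK}}]\label{prop:BK}
Let $Y$ be a $\Gamma$-space.
\begin{enumerate}
\item If a compact Lie group acts on $Y$ and its image in $\Diff(Y)$ is
normalized by $\Gamma_Y$, then it acts trivially.
\item $H^n(\Gamma_Y,\ZZ\Gamma_Y) \neq 0$ if and only if $n=\dim Y$.
\end{enumerate}
\end{proposition}

By (1), a finite kernel is the largest finite normal subgroup of $\Gamma$.
Next, a cocompact subgroup of a properly discontinuous group has finite index.
This gives:

\begin{lemma}\label{lem:product}
If $Y_1$, $Y_2$ and $Y_1\times Y_2$ (with the diagonal action) are
$\Gamma$-spaces, then $\Gamma_{Y_1\times Y_2}$ has finite index in
$\Gamma_{Y_1}\times\Gamma_{Y_2}$.
\end{lemma}

\subsection{Lattices in Lie groups}
A lattice in a simply connected nilpotent Lie group is Zariski dense, and it
meets each term of the upper central series in a lattice
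\cite[Chapter II]{Ra}.

\begin{proposition}[{\cite[Lemma 3.9]{Mo1}, see also \cite{Ge}}]\label{prop:nil}
Let $G$ be a connected Lie group without non-trivial connected compact normal
subgroups. Then its nilpotent radical $N$ is simply connected, and every
uniform lattice of $G$ meets $N$ in a uniform lattice.
\end{proposition}

\begin{proposition}[{\cite[Chapter V]{Ra}, \cite{Mo2}}]\label{prop:ss}
Let $\Lambda$ be a uniform lattice in a connected semisimple Lie group $S$
without compact factors.
\begin{enumerate}
\item {\rm (Borel density)} $\Ad\Lambda$ is Zariski dense in $\Ad S$. Hence a
subalgebra of $\mathfrak s$ normalized by $\Lambda$ is an ideal, and an
automorphism of $\mathfrak s$ which commutes with $\Ad \Lambda$ is trivial.
\item If $S$ has trivial center, it is the direct product of the minimal
non-trivial connected normal subgroups $S_i$ which meet $\Lambda$ in a
lattice. Each $\Lambda\cap S_i$ is irreducible: it meets every proper
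connected normal subgroup of $S_i$ trivially.
\item {\rm (Mostow rigidity)} If $S \not\cong \mathrm{PSL}(2,\RR)$ has trivial
center and $\Lambda$ is irreducible, then every isomorphism of $\Lambda$ onto
a uniform lattice in a connected center-free semisimple group $S'$ without
compact factors extends to an isomorphism $S \to S'$.
\end{enumerate}
\end{proposition}

The symmetric space $D$ of $\mathfrak s$ is given the metric defined by the
Killing form, so that $\Isom(D)=\Aut(\mathfrak s)$. A \emph{symmetric
$\Gamma$-space} is a $\Gamma$-space of this form on which $\Gamma$ acts by
isometries.

\begin{lemma}\label{lem:lattice}
Let $X$ be a $\Gamma$-space with an invariant metric, and let
$L \leq \Isom(X)$ be a closed subgroup containing $\Gamma_X$. Then
$\Gamma_X\cap L^0$ is a uniform lattice in $L^0$, and $L^0$ has no non-trivial
connected compact normal subgroup.
\end{lemma}

\begin{proof}
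Since $L$ acts properly and $\Gamma_X$ cocompactly, $\Gamma_X$ is a uniform
lattice in $L$. It therefore meets the open subgroup $L^0$ in a uniform
lattice. The largest connected compact normal subgroup of $L^0$ is normalized
by $\Gamma_X$, and Proposition~\ref{prop:BK} applies.
\end{proof}

\subsection{Proper actions}
Let a Lie group $Q$, possibly discrete, act properly and cocompactly on a
manifold $Y$. Fix a left Haar measure. There is a smooth, compactly supported
\emph{cut-off function} $\chi \geq 0$ with
$$ \int_Q \chi(q^{-1}y)\,dq = 1 \qquad (y\in Y). $$
Indeed, take a compactly supported function which is non-negative and does not
vanish on any whole orbit, and divide it by the corresponding integral.

For discrete $Q$, the next lemma is the Seifert construction of Conner and
Raymond \cite{CR,LR}. The proof is the usual averaging argument.

\begin{lemma}\label{lem:lift}
Let $V$ be a closed normal vector subgroup of a Lie group $L$, and let $Q=L/V$
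act properly and cocompactly on $Y$. Then there is a principal $V$-bundle
$p: X\to Y$ with an action of $L$ which extends the action of $V$ and covers
that of $Q$. This action is proper and cocompact. Any two such bundles are
$L$-equivariantly diffeomorphic over $Y$.
\end{lemma}

\begin{proof}
Write $V$ additively and put $\ell(v)=\ell v\ell^{-1}$. Principal $V$-bundles
are trivial, so there is a smooth map $\tau:L\to V$ with
$\tau(v\ell)=v+\tau(\ell)$. For $q\in Q$ with lift $\tilde q \in L$, the
element
$$ b_q(\ell)=\tau(\ell\tilde q)-\ell\big(\tau(\tilde q)\big) $$
does not depend on the lift. We have $b_q(v)=v$ for $v \in V$, and
$b_q(\ell\ell')=b_{\ell' q}(\ell)+\ell(b_q(\ell'))$. Therefore
$\beta(\ell,y)=\int_Q\chi(q^{-1}y)\,b_q(\ell)\,dq$ satisfies
$$ \beta(v,y)=v, \qquad
\beta(\ell\ell',y)=\beta(\ell,\ell' y)+\ell\big(\beta(\ell',y)\big). $$
Thus $\ell\cdot(v,y)=(\ell(v)+\beta(\ell,y),\,\ell y)$ is an action on
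$X=V\times Y$ as required. It is proper because $V$ acts properly on $X$ and
$Q$ acts properly on $X/V$. It is clearly cocompact.

Given a second bundle $X'$, choose an isomorphism $\sigma:X\to X'$ of
principal bundles over $Y$. Then $\sigma_q=\tilde q\,\sigma\,\tilde q^{-1}$ is
another one, independent of the lift. The fibers of $X'$ are affine spaces,
and $L$ acts on them by affine maps. Hence
$$ \bar\sigma(x)=\int_Q\chi\big(q^{-1}p(x)\big)\,\sigma_q(x)\,dq $$
is a well-defined isomorphism of principal bundles. It is $L$-equivariant by
left invariance of the measure.
\end{proof}

\section{Seifert towers}\label{sec:seifert}

\subsection{Seifert maps}
\begin{definition}
Let $X$ be a $\Gamma$-space. Suppose that a vector group $V\leq\Diff(X)$ acts
freely and properly, that $\Gamma_X$ normalizes $V$, and that $\Gamma_X\cap V$
is a lattice in $V$. Then $X\to X/V$, followed by any equivariant
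diffeomorphism, is called a \emph{Seifert map}. A \emph{Seifert tower} is a
finite composition of Seifert maps.
\end{definition}

Write $V=(\Gamma_X\cap V)\,C_0$ with $C_0$ compact, and let $C\subset X$ be
compact. Modulo $\Gamma_X\cap V$, every $\gamma \in \Gamma_X$ with
$\gamma VC\cap VC\neq\emptyset$ satisfies $\gamma C\cap C_0C\neq\emptyset$.
Therefore $\Gamma_X/(\Gamma_X\cap V)$ acts properly on $X/V$. So $X/V$ is a
$\Gamma$-space, and $\Gamma_X\cap V$ has finite index in the kernel of
$\Gamma_X\to\Gamma_{X/V}$. For a Seifert tower $X\to W$ it follows that the
kernel of $\Gamma_X\to\Gamma_W$ is virtually polycyclic of rank
$\dim X-\dim W$.

\begin{lemma}\label{lem:abelian}
Let $A\cong\ZZ^k$ be normal in $\Gamma$, and let $Y$ be a $\Gamma/A$-space
with finite kernel. Then there is a Seifert map $X\to Y$ with group
$V=A\otimes\RR$ such that $A$ acts through $A\subset V$. The $\Gamma$-space
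$X$ has finite kernel, and it is unique up to isomorphism over $Y$.
\end{lemma}

\begin{proof}
The group $\Gamma$ is a uniform lattice in
$L=(V\rtimes\Gamma)/\{(a^{-1},a) \mid a\in A\}$, and $L/V=\Gamma/A$. The
Seifert maps in question are exactly the $L$-bundles of Lemma~\ref{lem:lift}.
\end{proof}

\subsection{Independence of the filtration}
\begin{theorem}\label{thm:seifert}
Let $W$ be a $\Gamma$-space whose kernel $\Delta$ is virtually polycyclic.
Then there is a Seifert tower $X\to W$ such that $X$ has finite kernel. Any
two such towers are isomorphic over $W$.
\end{theorem}

\begin{proof}
We use induction on $\rank\Delta$, for all groups $\Gamma$ at once. If the
rank is zero, then $X=W$. Suppose that it is positive.

\smallskip
\emph{Existence.} The infinite virtually polycyclic group $\Delta$ has a
non-trivial free abelian characteristic subgroup $A$. By induction, there is a
tower $Y\to W$ for $\Gamma/A$. Lift it by Lemma~\ref{lem:abelian}.

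\smallskip
\emph{Uniqueness.} Let $X\to W$ and $X'\to W$ be two towers. Both kernels
equal the largest finite normal subgroup of $\Gamma$. Dividing it out, we may
assume that $X$ and $X'$ are faithful and that $\Gamma$ has no non-trivial
finite normal subgroup. Let $V$ and $V'$ be the first non-trivial vector
groups of the two towers. Then
$$ A=\Gamma\cap V, \qquad A'=\Gamma\cap V' $$
are non-trivial free abelian normal subgroups of $\Gamma$, contained in
$\Delta$.

\emph{Case 1: $C=A\cap A'\neq 1$.} The vector group $U=C\otimes\RR$ embeds in
$V$ and in $V'$. The maps $X\to X/U$ and $X/U\to X/V$ are Seifert maps. For
the second, note that $\Gamma_{X/U}\cap (V/U)$ is discrete and contains the
cocompact image of $A$. Hence $X/U\to W$ is a Seifert tower, and $\Gamma/C$
acts on $X/U$ with finite kernel. The same holds for $X'/U$. By induction,
$X/U\cong X'/U$ over $W$. By Lemma~\ref{lem:abelian}, this isomorphism lifts
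to $X\cong X'$.

\emph{Case 2: $A\cap A'=1$.} Now $A$ and $A'$ commute, and $C=A\times A'$ is a
free abelian normal subgroup of $\Gamma$. Take a tower over $W$ for $\Gamma/C$
and lift it by Lemma~\ref{lem:abelian}. We obtain a third tower $X''\to W$,
necessarily faithful, whose first vector group $C\otimes\RR$ contains both $A$
and $A'$. Case 1 applies to the pairs $X,X''$ and $X',X''$. Hence
$X\cong X''\cong X'$ over $W$.
\end{proof}

\section{The normal form of a homogeneous tower}\label{sec:normal}

For a $\Gamma$-space $X$, homogeneous steps are defined with respect to
$\Gamma_X$.

\begin{example}\label{ex:infrasolv}
Let $R\leq\Isom(X)$ be a closed connected subgroup normalized by $\Gamma_X$,
such that $X/R$ is a $\Gamma$-space. Let $L$ consist of the isometries which
normalize $R$ and induce an element of the discrete group $\Gamma_{X/R}$. Then
$L$ is closed, and $L^0$ contains $R$ and acts trivially on $X/R$. So
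$X\to X/R$ is a homogeneous step. By \cite[Theorem 1]{BK}, this applies to
every step of \eqref{eq:tower}.
\end{example}

\subsection{A single step}
For $L=\Isom(X)$ and $X/\Gamma$ a manifold, the contractibility of $Y$ in the
next proposition is due to Farb and Weinberger \cite{FW}.

\begin{proposition}\label{prop:step}
Let $p:X\to Y=X/L^0$ be a homogeneous step. Then $Y$ is a $\Gamma$-space.
Moreover, there are a symmetric $\Gamma$-space $D$ and an equivariant map
$f:X\to D$ such that $(f,p):X\to D\times Y$ is a Seifert tower.
\end{proposition}

\begin{proof}
We may assume that $X$ is faithful. Put $G=L^0$ and $\Lambda=\Gamma\cap G$.
We use induction on $\dim G$, the case $G=1$ being trivial.
Lemma~\ref{lem:lattice} applies to $G$ and $\Lambda$.

\smallskip
\emph{Case 1: $G$ has a non-trivial radical.} Let $V$ be the center of its
nilpotent radical. By Proposition~\ref{prop:nil}, $V$ is a non-trivial vector
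group which meets $\Gamma$ in a lattice. It is closed and normal in $L$, and
it acts freely since it has no non-trivial compact subgroups. Thus $X\to X/V$
is a Seifert map. The group $L/V$ acts properly on $X/V$ and preserves the
quotient metric. Its image $L_1$ is therefore closed in $\Isom(X/V)$, and
$L_1^0$ is the image of $G$. Now apply the induction hypothesis to $L_1$.

\smallskip
\emph{Case 2: $G$ is semisimple.} It has no compact factors. Let $D$ be the
symmetric space of $\mathfrak g$, on which $L$ acts through
$\Ad:L\to\Aut(\mathfrak g)$, and let $Z$ be the center of $G$.

We claim that $\Gamma_D=\Ad\Gamma$ is discrete. Suppose that $\Ad\gamma_j\to1$
for $\gamma_j\in\Gamma$. For large $j$ we have $\Ad\gamma_j=\Ad g_j$, where
$g_j\to 1$ in $G$. These $g_j$ normalize the finitely generated discrete group
$\Lambda$, so they eventually centralize it. By Borel density,
$\Ad\gamma_j=1$ for large $j$, which proves the claim. As $\Gamma_D$ contains
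$\Ad\Lambda$, it follows that $D$ is a symmetric $\Gamma$-space. Furthermore,
$\Lambda Z$ is discrete. Hence $\Lambda\cap Z$ has finite index in $Z$.

Fix $o\in D$ and a cut-off function $\chi$ for the action of $L$ on $X$. Let
$f(x) \in D$ be the minimum point of
$$ d\longmapsto\int_L\chi(\ell^{-1}x)\,\dist(d,\ell o)^2\,d\ell \; . $$
This function is proper and has positive definite Hessian. So $f$ is well
defined, smooth and $L$-equivariant. Since $G$ is transitive on $D$, the map
$f$ is a fiber bundle:
$$ X=G\times_H F, \qquad H=G_o,\quad F=f^{-1}(o). $$
The fiber $F$ is contractible, because $X$ and $D$ are. The group $H$ is
connected and $H/Z$ is compact. Therefore $H\cong K\times\RR^r$, where $K$ is
the unique maximal compact subgroup of $H$.

The orbit $\Gamma o$ is closed and discrete in $D$. Hence the stabilizer
$\Gamma_o$ acts cocompactly on $F$, and it normalizes $K$. By
Proposition~\ref{prop:BK}, $K$ acts trivially on $F$. So the vector group
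$V=H/K$ acts properly and freely on $F$. As $V$ is abelian,
$$ v*(gx)=g(vx) \qquad (v \in V,\ g\in G,\ x\in F) $$
defines a proper free action on $X$. It commutes with $G$ and is normalized by
$L_o$, hence by $L=G\,L_o$. An element $z\in Z$ acts on $X$ like its class in
$V$. Since $H/(\Lambda\cap Z)$ is compact, $\Gamma\cap V$ is a lattice in $V$.

Finally, $Y=X/G=F/V$ is a contractible manifold. The discrete group $L/G$ acts
properly on it, so $Y$ is a $\Gamma$-space. The map $(f,p)$ identifies
$X/V=G\times_H(F/V)$ with $D\times Y$, and thus it is a Seifert map.
\end{proof}

\subsection{Moving the symmetric spaces to the bottom}
\begin{theorem}\label{thm:normal}
Let $p:X\to B$ be a homogeneous tower. Then there are a symmetric
$\Gamma$-space $D$ and an equivariant map $f:X\to D$ such that
$(f,p):X\to D\times B$ is a Seifert tower. The kernel of $B$ acts on $D$
through a subgroup of finite index in $\Gamma_D$.
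\end{theorem}

\begin{proof}
Let $X\to Y$ be the first step. Proposition~\ref{prop:step} and induction on
the number of steps give Seifert towers
$$ X\lra D_1\times Y, \qquad Y\lra D_2\times B . $$
Let $Y\to Y/V$ be the first Seifert map of the second tower. The group $V$
acts on $D_1\times Y$ and is normalized by $\Gamma$. By
Lemma~\ref{lem:product}, it meets $\Gamma_{D_1\times Y}$ in a subgroup of
finite index in $\Gamma_Y\cap V$. Hence $D_1\times Y\to D_1\times (Y/V)$ is a
Seifert map. Repeating this, we see that
$D_1\times Y\to D_1\times D_2\times B$ is a Seifert tower. The image of
$\Gamma$ in $\Isom(D_1\times D_2)$ is cocompact and lies in
$\Gamma_{D_1}\times\Gamma_{D_2}$. So we can take $D=D_1\times D_2$. The last
assertion follows from Lemma~\ref{lem:product}.
\end{proof}

\section{Smooth rigidity}\label{sec:rigid}

\subsection{Prime decompositions}
Let $W$ be a faithful $Q$-space. A subgroup of $Q$ is \emph{almost normal} if
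its normalizer has finite index. Proposition~\ref{prop:BK}, applied to the
normalizer, shows that non-trivial almost normal subgroups are infinite.

We call $W$ \emph{prime} if $\dim W>0$ and every non-trivial almost normal
subgroup of $Q$ has trivial centralizer. Such centralizers are themselves
almost normal. So $W$ is prime for $Q$ if and only if it is prime for a
subgroup of finite index.

A \emph{prime decomposition} is a product decomposition
$$ W=W_1\times\cdots\times W_m $$
with the following properties. The group $Q$ acts by product maps composed
with permutations of the factors. If $Q_i$ denotes the stabilizer of the index
$i$, and $\bar Q_i=Q_i/Z_i$ its image in $\Diff(W_i)$, then $W_i$ is a prime
$\bar Q_i$-space.

\begin{lemma}\label{lem:prime}
Let $W$ be a faithful $Q$-space with a prime decomposition.
\begin{enumerate}
\item $Q$ has no non-trivial virtually solvable normal subgroup.
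\item Let $W'$ be another faithful $Q$-space with a prime decomposition. After
renumbering, $Q$ permutes the factors of $W$ and $W'$ in the same way, and
$Z_i=Z_i'$. Moreover, $\dim W_i=\dim W_i'$.
\item If, in addition, $W_i\cong W_i'$ as $\bar Q_i$-spaces for all $i$, then
$W\cong W'$.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $Q^0=\bigcap Q_i$ has finite index in $\prod\bar Q_i$. So
$K_i=Q^0\cap\bar Q_i$ has finite index in $\bar Q_i$, and $\prod K_i$ has
finite index in $Q$. Conjugation permutes the $K_i$ like the factors.

Let $N\neq1$ be almost normal in $Q$. Being infinite, it contains an element
$n\in\prod K_i$ with some component $n_i\neq1$. Since $W_i$ is prime, $n_i$
fails to commute with some $k\in K_i$ which normalizes $N$. The commutator
$[n,k]$ shows that
$$ N\cap K_i\neq1 . $$
This group is almost normal in $\bar Q_i$, so it is not abelian. Now (1)
follows, because a non-trivial virtually solvable normal subgroup is infinite
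and thus contains a non-trivial abelian normal subgroup of $Q$.

An element which centralizes $N\cap K_i$ must fix the index $i$, and then it
lies in $Z_i$ by primeness. Conversely, $Z_i$ centralizes $K_i$. Also,
$K_j\leq Z_i$ if and only if $j\neq i$. Therefore the $Z_i$ are distinct, and
they are exactly the maximal members of the set of centralizers of non-trivial
almost normal subgroups. This description involves only $Q$. As
$qZ_iq^{-1}=Z_{qi}$, we obtain (2); the dimensions agree by
Proposition~\ref{prop:BK}\,(2).

For (3), pick one index $i$ in each orbit and an isomorphism
$u_i:W_i\to W_i'$. Then $u_{qi}=q\,u_i\,q^{-1}:W_{qi}\to W'_{qi}$ is well
defined, and $\prod u_j$ is $Q$-equivariant.
\end{proof}

\subsection{Symmetric spaces}
\begin{proposition}\label{prop:symmetric}
A faithful symmetric $Q$-space has a prime decomposition into symmetric
factors. Any two faithful symmetric $Q$-spaces are isomorphic.
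\end{proposition}

\begin{proof}
Let $D$ be such a space and $S=\Isom(D)^0$. The decomposition of
Proposition~\ref{prop:ss}\,(2) for the lattice $Q\cap S$ is canonical, so $Q$
permutes the corresponding factors of $D$. To see that they are prime, we may
assume that $Q \leq S$ is irreducible. Let $N\neq 1$ be almost normal. It is
infinite, so by Borel density the Lie algebra of its Zariski closure is a
non-zero ideal. A subgroup of finite index in $N$ lies in the corresponding
connected normal subgroup, which must be $S$ by irreducibility. Hence $N$ has
trivial centralizer.

By Lemma~\ref{lem:prime}, it remains to compare two such prime factors $D$ and
$D'$, which have the same dimension. Choose a torsion-free normal subgroup
$Q_0\leq Q$ of finite index which lies in the identity components of both
isometry groups. If $\dim D>2$, Mostow rigidity provides a $Q_0$-equivariant
isometry $u:D\to D'$. It is unique, because $Q_0$ has trivial centralizer in
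$\Isom(D)$. If $\dim D=2$, there is a unique $Q_0$-equivariant harmonic map
$u:D\to D'$, and it is a diffeomorphism \cite{SY}. In both cases uniqueness
gives $q\,u\,q^{-1}=u$ for all $q\in Q$.
\end{proof}

\subsection{Rigidity over the base}
\begin{theorem}\label{thm:relative}
Let $X$ and $X'$ be faithful $\Gamma$-spaces with homogeneous towers $X\to B$
and $X'\to B$ over the same $\Gamma$-space $B$. Then $X\cong X'$ over $B$.
\end{theorem}

\begin{proof}
Theorem~\ref{thm:normal} gives Seifert towers $X\to D\times B$ and
$X'\to D'\times B$. Let $\Pi$ be the kernel of $B$, and let $\Delta$ be the
kernel of $D\times B$. Then $\Delta$ is virtually polycyclic, and $\Pi/\Delta$
has finite index in $\Gamma_D$. By Proposition~\ref{prop:symmetric} and
Lemma~\ref{lem:prime}\,(1), $\Delta$ is the largest virtually polycyclic
normal subgroup of $\Pi$. By Borel density, $\Pi/\Delta$ has trivial
centralizer in $\Gamma_D$. So the kernel of $D$ is
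$$ \{\gamma\in\Gamma \mid [\gamma,\Pi]\subseteq\Delta\} . $$
The same description holds for $D'$. Hence $D$ and $D'$ are faithful spaces
for one quotient of $\Gamma$, and $D\cong D'$ by
Proposition~\ref{prop:symmetric}. Thus $X$ and $X'$ are Seifert towers over
the same $\Gamma$-space $D\times B$, and Theorem~\ref{thm:seifert} applies.
\end{proof}

Theorem~\ref{A} follows by identifying $\Gamma'$ with $\Gamma$ and $B'$ with
$B$. If $B$ is a point, we get:

\begin{corollary}\label{cor:rigid}
Any two faithful $\Gamma$-spaces of defect zero are isomorphic.
\end{corollary}

A metric of large symmetry yields defect zero: use
Example~\ref{ex:infrasolv} and add the step $L=\Isom(X_\ell)$. This completes
the proof of Corollary~\ref{cA}.

\section{Infrasolv towers of length one}\label{sec:one}

\subsection{An invariant solvable hull}
We use Mostow's algebraic hull, which is applied to infrasolv spaces in a
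similar way in \cite{Wi,Ba}. A torsion-free polycyclic group $\Delta_1$ embeds
as a Zariski dense subgroup $\Delta_1\leq\mathbf H(\QQ)$ of a linear algebraic
$\QQ$-group whose unipotent radical has dimension $\rank\Delta_1$, in such a
way that every automorphism of $\Delta_1$ extends uniquely to a
$\QQ$-automorphism of $\mathbf H$. See \cite[Chapter IV]{Ra} and
\cite[Appendix A]{Ba}.

\begin{lemma}\label{lem:hull}
Let $\Delta$ be a virtually polycyclic normal subgroup of a countable group
$\Gamma$. Then $\Gamma$ is a uniform lattice in a Lie group $L$ such that
$G=L^0$ is solvable, $L=G\Gamma$, and $\Gamma\cap G$ is a subgroup of finite
index in $\Delta$. Moreover, there are closed normal subgroups
$$ 1=G_0\leq G_1\leq\cdots\leq G_t=G $$
of $L$ such that $\Gamma\cap G_i$ is uniform in $G_i$, and each $G_{i+1}/G_i$
is a vector group or a torus.
\end{lemma}

\begin{proof}
Choose a torsion-free polycyclic characteristic subgroup $\Delta_1$ of finite
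index in $\Delta$. Let $H$ be the identity component of the Lie group
$\mathbf H(\RR)$. The conjugation action of $\Gamma$ on $\Delta_1$ extends to
$H$, so that $\Delta_0=\Delta_1\cap H$ is normal in $\Gamma$. We have
$H=U\rtimes T$, where $U$ is the unipotent radical and $T$ is abelian. For
$N=[H,H]\leq U$ this gives $H/N=(U/N)\times T$.

By Zariski density of $\Delta_0$, the group $\Delta_0\cap N$, which contains
$[\Delta_0,\Delta_0]$, is Zariski dense in $N$. Also, the projection of
$\Delta_0$ spans the vector group $U/N$. Therefore
$$ \rank(\Delta_0\cap N)\geq\dim N, \qquad \rank(\Delta_0N/N)\geq\dim U/N . $$
The ranks add up to $\dim U$, so both are equalities. In particular,
$\Delta_0\cap N$ is a lattice in $N$. Let $T_c$ be the maximal compact
subgroup of $H/N$, and let $E$ be the span of the image of $\Delta_0$ in the
vector group $(H/N)/T_c$. Since $E$ projects onto $U/N$, the second equality
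shows that $\Delta_0N/N$ maps with finite kernel onto a lattice in $E$.

Let $G\leq H$ be the preimage of $E$. It is connected and $\Gamma$-invariant,
and it contains $\Delta_0$ as a uniform lattice. Put
$$ L=(G\rtimes\Gamma)\big/\{(\delta^{-1},\delta) \mid \delta\in\Delta_0\} . $$
For the $G_i$ take the upper central series of $N$, followed by the preimage
of $T_c$ and by $G$.
\end{proof}

\subsection{The change of metric}
\begin{theorem}\label{thm:one}
Let $X\to W$ be a Seifert tower with $X$ faithful. Suppose that $W$ carries an
invariant metric for which $\Isom(W)^0$ has trivial radical. Then $X$ has a
$\Gamma$-invariant metric whose radical quotient is the map $X\to W$, with the
given metric on $W$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:hull} to the kernel $\Delta$ of $W$. Then $L/G$ acts
properly and cocompactly on $Y_t=W$. By descending induction we construct
manifolds $Y_i$ with proper cocompact actions of $L/G_i$. If $G_{i+1}/G_i$ is
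a torus, put $Y_i=Y_{i+1}$. If it is a vector group, let $Y_i\to Y_{i+1}$ be
given by Lemma~\ref{lem:lift}. The image of $\Gamma$ in $L/G_i$ is a uniform
lattice which meets $G_{i+1}/G_i$ in a uniform lattice. So $Y_0\to W$ is a
Seifert tower, and $Y_0$ has finite kernel. By Theorem~\ref{thm:seifert} we
may identify $Y_0$ with $X$ over $W$. Thus $L$ acts properly on $X$, and the
fibers of $X\to W$ are the orbits of $G$.

Choose an $L$-invariant metric on $X$. On the orthogonal complement of the
fibers, replace it by the pull-back of the metric of $W$. The new metric is
$L$-invariant, and $X\to W$ is a Riemannian submersion. Let $\bar G$ be the
image of $G$ in $I=\Isom(X)^0$, and let $\fR$ and $\fN$ be the solvable and
nilpotent radicals of $I$. We must show that $\fR$ and $\bar G$ have the same
orbits.

By \cite[Theorem 3]{BK}, the image $S$ of $I$ in $\Isom(X/\fR)$ is semisimple
without compact factors, and $\Gamma_{X/\fR}\cap S$ is a uniform lattice in
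$S$. The image of $\bar G$ in $S$ is connected, solvable and normalized by
this lattice. By Borel density it is trivial. So each $\bar G$-orbit lies in
an $\fR$-orbit.

Conversely, by Lemma~\ref{lem:lattice} and Borel density, $\Isom(W)$ has no
non-trivial connected solvable subgroup normalized by $\Gamma_W$. It therefore
suffices to show that $\fR$ permutes the fibers. By
Proposition~\ref{prop:nil}, $\Gamma\cap\fN$ is a lattice in $\fN$. It
normalizes $\bar G$, and $\fN$ acts unipotently on the Lie algebra of $I$.
Zariski density implies that $\fN$ normalizes $\bar G$. Hence $\fN$ acts on
$W$ by isometries, and so it acts trivially. The fibers are thus the orbits of
$\fN\bar G$. This group is normalized by $\fR$, because $[I,\fR]\leq\fN$.
\end{proof}

\begin{corollary}\label{cor:one}
Theorem~\ref{B} holds.
\end{corollary}

\begin{proof}
By Example~\ref{ex:infrasolv} and Theorem~\ref{thm:normal}, there is a Seifert
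tower $X\to D\times X_\ell$. The kernel of $X_\ell$ is virtually polycyclic
\cite[Proposition 4.6]{BK}, and it acts cocompactly on $D$. By
Proposition~\ref{prop:symmetric} and Lemma~\ref{lem:prime}\,(1), $D$ is a
point. Now apply Theorem~\ref{thm:one}.
\end{proof}

\subsection{Classification}
\begin{theorem}\label{thm:classification}
Theorem~\ref{C} holds.
\end{theorem}

\begin{proof}
We have seen that (1) implies (2). If the defect is zero,
Theorem~\ref{thm:normal} gives a Seifert tower $X\to D$, and
Theorem~\ref{thm:one} yields (3). Clearly, (3) implies (1).

The tower $X\to D$ gives the sequence \eqref{eq:ext}, and $\Gamma$ has no
non-trivial finite normal subgroup by Proposition~\ref{prop:BK}. Conversely,
let $\Gamma$ be a group with these two properties. Theorem~\ref{thm:seifert}
provides a faithful $\Gamma$-space $X$ with a Seifert tower over the symmetric
space. It satisfies (3) by Theorem~\ref{thm:one}, and it is unique by
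Corollary~\ref{cor:rigid}. Finally, elements of prime order have fixed points
by Smith theory. So $\Gamma$ acts freely if and only if it is torsion-free.
\end{proof}

The examples of \cite[Theorem 5]{BK} show that large symmetry does not imply
the existence of a locally homogeneous metric. The only obstruction lies in
the fundamental group:

\begin{corollary}
A compact aspherical manifold of large symmetry admits a locally homogeneous
metric if and only if its fundamental group is a uniform lattice in a Lie
group with finitely many components.
\end{corollary}

\begin{proof}
If $X$ is homogeneous, then $\Isom(X)$ is such a group. Conversely, let
$\Gamma \leq G$ be such a lattice and $K\leq G$ a maximal compact subgroup.
Then $G/K$ is a faithful $\Gamma$-space of defect zero, and
Corollary~\ref{cor:rigid} applies.
\end{proof}

\section{Bases of dimension three}\label{sec:three}

\subsection{Low dimensions}
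A $\Gamma$-space of dimension one is a Euclidean line for any invariant
metric. In dimension two, uniformization of an invariant conformal structure
gives an invariant Euclidean or hyperbolic metric. All these spaces have
defect zero. We shall need the following well-known fact.

\begin{lemma}\label{lem:isotopy}
Let $\Theta$ be a crystallographic group of the Euclidean plane $(\RR^2,g)$.
Then every $\Theta$-equivariant diffeomorphism $u$ of $\RR^2$ is equivariantly
isotopic to the identity.
\end{lemma}

\begin{proof}
Let $T \leq \Theta$ be the translation lattice, and put
$g_t=(1-t)g+t\,u^*g$. There is a unique $T$-equivariant $g_t$-harmonic map
$h_t:\RR^2\to\RR^2$ such that $h_t-\id$ has $g_t$-mean zero on $\RR^2/T$. It
solves a linear elliptic equation, so it depends smoothly on $t$. By
uniqueness it is $\Theta$-equivariant. With respect to a flat metric on
$\RR^2/T$ conformal to $g_t$ it is affine, hence a diffeomorphism. We have
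$h_0=\id$ and $h_1=u+c$, where the vector $c$ is fixed by the linear parts of
$\Theta$. The maps $h_t-tc$ form the required isotopy.
\end{proof}

\subsection{Three-dimensional orbifolds}
We use the geometrization theorem, together with the following results.

\begin{enumerate}
\item[(T1)] A closed orientable three-orbifold which is covered by a manifold
is finitely covered by a manifold \cite[Corollary 1.3]{BLP}.
\item[(T2)] A finite group acting on a closed geometric three-manifold
preserves a locally homogeneous metric \cite{MS,DL}. If it acts on a compact
three-manifold whose interior is hyperbolic of finite volume, the action is
conjugate to an isometric action on a truncation of the cusps
\cite[Theorem 5.5]{DL}.
\item[(T3)] Let $M$ be a closed orientable aspherical three-manifold which is
not geometric. Then $M$ is Haken, and its JSJ decomposition is non-trivial,
with hyperbolic or Seifert pieces. In a suitable finite cover, all Seifert
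pieces are products $\Sigma\times S^1$ with $\chi(\Sigma)<0$; see \cite{AFW}.
The JSJ tori of $M$ can be chosen invariant under any given finite group
action \cite[Theorem 8.6]{MS}. Every isomorphism of $\pi_1(M)$ with the
fundamental group of a closed orientable aspherical three-manifold is induced
by a diffeomorphism \cite{Wald}.
\item[(T4)] For $M$ as in (T3), $\pi_1(M)$ is acylindrically hyperbolic. In
such a group, abelian normal subgroups are finite, and no normal subgroup is a
direct product of two infinite groups
\cite[Corollary 2.9, Theorem 3.7]{MO}.
\end{enumerate}

For orientable Haken orbifolds, rigidity results like the next one go back to
Zimmermann \cite{Zi} and Takeuchi \cite{Ta}. We give a proof, since
reflections and other orientation reversing elements have to be allowed.

\begin{proposition}\label{prop:three}
Let $B$ be a faithful three-dimensional $\Theta$-space which has no invariant
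homogeneous metric. Then $B$ is prime, and every faithful three-dimensional
$\Theta$-space $B'$ is isomorphic to $B$.
\end{proposition}

\begin{proof}
By (T1), there is a torsion-free normal subgroup $\Theta_0\leq\Theta$ of
finite index which preserves the orientations of $B$ and $B'$. By (T2),
neither $M=B/\Theta_0$ nor any finite cover of $M$ is geometric.

Suppose that two non-trivial almost normal subgroups of $\Theta$ commute. They
are infinite. After shrinking $\Theta_0$, they give non-trivial commuting
normal subgroups $A$, $A'$ of $\Theta_0$. By (T4), the abelian normal subgroup
$A\cap A'$ is trivial, and then $A\times A'$ contradicts (T4). So $B$ is
prime.

\smallskip
\emph{The decomposition.} By (T3), $M$ and $M'=B'/\Theta_0$ are diffeomorphic
by a map which induces the identity of $\Theta_0$. We may assume that all
Seifert pieces are products as in (T3), and that the JSJ tori of $M$ and $M'$
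are invariant under $\Theta/\Theta_0$. The tori lift to families of planes in
$B$ and $B'$, and the diffeomorphism defines a bijection $E\mapsto E'$ between
them. Stabilizers in $\Theta_0$ of distinct planes meet in a group of rank at
most one. Hence $E'$ is the unique plane with the same $\Theta_0$-stabilizer
as $E$, and the bijection is $\Theta$-equivariant.

Remove from $B$ and $B'$ invariant families of open tubular neighborhoods of
these planes. The remaining \emph{pieces} correspond equivariantly,
$P\mapsto P'$, since a piece is determined by its adjacent planes.

\smallskip
\emph{The pieces.} We claim that there is a diffeomorphism $P\to P'$ which is
equivariant for the stabilizer $\Theta_P$. By considering stabilizers, we see
that any such map respects the correspondence of boundary planes.

Let $P$ be hyperbolic. By (T2), $P$ and $P'$ are complements of families of
horoballs in $\HH^3$, for two isometric actions of $\Theta_P$. These actions
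are conjugate by Mostow--Prasad rigidity \cite{Pr}. The sizes of the horoballs
can be adjusted by an equivariant diffeomorphism.

Let $P$ cover $\Sigma\times S^1$. The finite group
$\Theta_P/(\Theta_P\cap\Theta_0)\times\ZZ/2$ acts on the double of
$\Sigma\times S^1$, which is a closed geometric manifold. The universal cover
$\hat P$ of the double is tiled by copies of $P$, and the lifted group is
$$ \hat\Theta=\Big(\mathop{\ast}_{E\subset\partial P}\langle r_E\rangle\Big)
\rtimes\Theta_P \; , $$
where $r_E$ is the reflection in the boundary plane $E$. The same group arises
from $P'$. By (T2) and Corollary~\ref{cor:rigid}, there is an isomorphism
$\hat P\to\hat P'$ of $\hat\Theta$-spaces. It respects the fixed planes of all
conjugates of the $r_E$, so it maps tiles to tiles. As $P$ is the only tile
containing the fixed planes of all the $r_E$, it maps $P$ onto $P'$. This
proves the claim.

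Choose such a map for one piece in each orbit, and transport it by $\Theta$.
By uniqueness of equivariant collars, we may assume that these maps are
products near the boundary.

\smallskip
\emph{The gluing.} The stabilizer $\Theta_E$ of a plane acts on its
neighborhood $E\times[-1,1]$ diagonally, and by $\pm1$ on the interval. Let
$\Theta_E^+$ be the subgroup which preserves the two sides. The same
description applies to $E'$, with corresponding sides. We are given
$\Theta_E^+$-equivariant diffeomorphisms $u_\pm:E\to E'$ at the levels $\pm1$.

The $\Theta_E$-spaces $E$ and $E'$ have the same finite kernel and defect
zero. So Corollary~\ref{cor:rigid} gives a $\Theta_E$-equivariant
diffeomorphism $u_0:E\to E'$. Since $\Theta_E$ is virtually $\ZZ^2$, the
invariant homogeneous metric of $E$ is flat. By Lemma~\ref{lem:isotopy}, $u_0$
is $\Theta_E^+$-equivariantly isotopic to $u_+$. An isotopy which is
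stationary near its ends extends our map over $E\times[0,1]$. If
$\Theta_E=\Theta_E^+$, treat $E\times[-1,0]$ in the same way. Otherwise,
transport the extension by an element which exchanges the sides. Doing this
for one plane in each orbit, we obtain an isomorphism $B\to B'$.
\end{proof}

\subsection{Rigidity for defect at most three}
\begin{theorem}\label{thm:three}
Any two faithful $\Gamma$-spaces of defect at most three are isomorphic.
\end{theorem}

\begin{proof}
Let $X$ and $X'$ be such spaces. Choose towers with bases $B$ and $B'$ of
least dimension. A base with an invariant homogeneous metric admits a further
step to a point. So each base is a point, or it satisfies the assumption of
Proposition~\ref{prop:three}. Theorem~\ref{thm:normal} gives Seifert towers
$$ X\lra W=D\times B, \qquad X'\lra W'=D'\times B' . $$
By Propositions~\ref{prop:symmetric} and \ref{prop:three}, $W$ and $W'$ have
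prime decompositions with respect to $\Gamma_W$ and $\Gamma_{W'}$. By
Lemma~\ref{lem:prime}\,(1), the kernels of $W$ and $W'$ both equal the largest
virtually polycyclic normal subgroup of $\Gamma$. Hence
Lemma~\ref{lem:prime}\,(2) matches the factors of $W$ with those of $W'$.

If two matching factors are both symmetric, they are isomorphic by
Proposition~\ref{prop:symmetric}. Otherwise one of them is $B$ or $B'$. Then
both have dimension three, and they are isomorphic by
Proposition~\ref{prop:three}. Therefore $W\cong W'$ by
Lemma~\ref{lem:prime}\,(3), and $X\cong X'$ by Theorem~\ref{thm:seifert}.
\end{proof}

\section{Examples and application to tori}\label{sec:ex}

\subsection{Defect four}
By \cite[Theorem 1.1]{DHHRS}, there are closed aspherical four-manifolds which
are homeomorphic but not diffeomorphic. Trivially, they have defect at most
four. For orbifolds, rigidity fails in every dimension $n\geq4$, and even for
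a virtually abelian group. The following example completes the proof of
Theorem~\ref{D}.

\begin{example}
Let $C$ be a compact contractible four-manifold whose boundary $\Sigma$ is not
simply connected \cite{Ma}. The double of $C$ is a homotopy sphere, and it has
an involution with fixed set $\Sigma$. Removing an invariant open ball
centered on $\Sigma$, we obtain a contractible manifold $C'$ with an
involution which is a linear reflection on $\partial C'=S^3$.

Let $\Theta=\ZZ^3\times D_\infty$ act on $\RR^3\times\RR$ in the standard way,
and let $r\in D_\infty$ be a reflection. Take a small ball centered on the
mirror of $r$, and replace all its translates equivariantly by copies of $C'$.
The result is a faithful $\Theta$-space $B$. The fixed set of $r$ in $B$ is
the connected sum of $\RR^3$ with infinitely many copies of $\Sigma$. Now put
$$ X=B\times\RR^{n-4}, \qquad \Gamma=\Theta\times\ZZ^{n-4} . $$
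The projection $X\to B$ is a homogeneous step, so $X$ has defect at most four.
The standard $\Gamma$-space $\RR^n$ has defect zero, and there every element
of order two fixes exactly a hyperplane. But the fixed set of $r$ in $X$ is
not simply connected. Hence the orbifolds $X/\Gamma$ and $\RR^n/\Gamma$ are
not diffeomorphic.
\end{example}

\subsection{Exotic tori}
\begin{corollary}\label{cor:tori}
Let $\tau$ be an exotic $n$-torus. Then every homogeneous tower for $\tau$, in
particular the infrasolv tower of any metric, has a base of dimension at least
four. For each $n\geq5$ there is an exotic $n$-torus which has a tower with a
five-dimensional base.
\end{corollary}

\begin{proof}
The standard torus has defect zero, so the first assertion follows from
Theorem~\ref{thm:three}. For $n\geq5$, a marked PL homotopy $n$-torus has an
invariant in $H^3(T^n,\ZZ/2)$. It vanishes exactly if the torus is PL
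standard, it takes every value, and it pulls back under products with circles
\cite[Chapter 15A]{Wall}. Choose a homotopy five-torus $\tau^5$ with non-zero
invariant. It is smoothable, and it is homeomorphic to $T^5$ \cite{HW}. Then
$\tau^5\times T^{n-5}$ is an exotic torus, and its projection to $\tau^5$
comes from a homogeneous step.
\end{proof}

\end{document}
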